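# Universal factorization by scalar division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the factorization theorem of Hoffmann, Sageman-Furnas and Steinmeier for complex 2×2 matrix polynomials. The only division it uses is that of a scalar polynomial by $\mu-z$ at a root $z$. The same lines prove the quaternionic theorem. We then derive complete factorization and the associated skew parallelogram nets, and give a short proof of their characterization of discrete elastic rods.

## 1. The theorem and its known proofs

The indeterminate $\mu$ commutes with all coefficients. We call $R$ a *right factor* of $P$ if $P=QR$ for some polynomial $Q$. The quaternions are the real algebra

$$\mathbb H=\left\{\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}:a,b\in\mathbb C\right\}\subset\mathbb C^{2\times2}.$$

The letter $i$ always denotes the complex scalar.

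Part (a) below is the main theorem of [HSS, Theorem 2.23]. Part (b) is its quaternionic companion [HSS, Theorem 2.24].

**Theorem 1.**

**(a)** Let $P\in\mathbb C^{2\times2}[\mu]$, and let $\mu_1,\mu_2$ be roots of $\det P$ with $\ker P(\mu_1)\cap\ker P(\mu_2)=0$. Then $P$ has a unique right factor $\mu-u$ such that $u$ has eigenvalues $\mu_1,\mu_2$. It is given by

$$u=Y\operatorname{diag}(\mu_1,\mu_2)Y^{-1},\qquad Y=(y_1\ y_2),$$

where $y_j$ is any nonzero vector in $\ker P(\mu_j)$, for example a nonzero column of $\operatorname{adj}P(\mu_j)$.

**(b)** Let $P\in\mathbb H[\mu]$ have no nonconstant real polynomial factor, and let $\mu_1\in\mathbb C$ be a root of $\det P$. Then $P$ has a unique right factor $\mu-u$ such that $u\in\mathbb H$ has eigenvalue $\mu_1$.

Part (a) makes no assumption on the leading coefficient or on the multiplicities of the roots. It even allows $\det P\equiv0$.

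### Previous proofs

The proof of (a) in [HSS] multiplies $P$ by $\operatorname{adj}(\mu-u)$, shows that the product is divisible by $\det(\mu-u)$, and cancels the adjugate. For (b), it assembles a quaternion from columns of the adjugates at two conjugate roots and then applies (a).

Part (a) is classical in substance [DTW, GLR]; see also [Sh, Lemma 3.10]. The simplest earlier proof I know has two steps. One checks on eigenvectors that $\sum C_mu^m=0$, where $P=\sum C_m\mu^m$. One then applies the noncommutative remainder theorem, which rests on Euclidean division over a noncommutative ring [LSS, Section 2].

Part (b) goes back to [Ni, GM]. The short modern proof [LSS, Section 3] divides $P$ by a real quadratic factor of $\det P$. It computes the norm of the remainder to show that the remainder has a zero, and then shows that this zero also gives a right factor of the quadratic. Another approach uses eigenvectors of a quaternionic companion matrix [DDL].

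### What is new

The contribution is the proof, not the statement. We define the quotient $Q$ directly by its values on one or two vectors.

- There is no noncommutative division, evaluation at a matrix, adjugate identity, norm computation or companion matrix.
- Parts (a) and (b) have the same proof. Part (b) never uses the conjugate root.
- Transporting the vector along a curve constructs its Bäcklund transformations. This gives the elastic rod theorem [HSS, Theorem 3.9] without the fixed-point analysis in $\mathbb{HP}^1$ or the two algorithms on which its original proof depends.

The classical proof of (a) is already short, and the gain there is the removal of its one auxiliary theorem. The gain is larger for (b) and for elastic rods.

Reading off $u$ from kernel vectors is classical. Dividing a vanishing column by $\mu-z$ is also a familiar device; Borodin uses it in the proof of a local lemma [Bo, Lemma 2.3]. The point here is that this device alone suffices, over $\mathbb H$ as well as over $\mathbb C^{2\times2}$.

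Section 2 is the entire proof of Theorem 1. Sections 3 and 4 prove its consequences. No result of the cited papers is used in any proof.

## 2. The proof

Let $\mathcal A$ be $\mathbb C^{2\times2}$ or $\mathbb H$. By *test vectors* we mean a basis $y_1,y_2$ of $\mathbb C^2$ in the first case, and a single nonzero $y_1\in\mathbb C^2$ in the second. In both cases:

> $(*)$ An element of $\mathcal A$ is determined by its values on the test vectors, and these values can be prescribed freely.

For $\mathbb H$, this holds because $q\mapsto qy_1$ is an injective linear map between real spaces of dimension four. Applied to each coefficient, $(*)$ also holds for $\mathcal A[\mu]$, with values in $\mathbb C^2[\mu]$.

**Lemma 2.** Let $P\in\mathcal A[\mu]$, and suppose that $P(\mu_j)y_j=0$ for each test vector $y_j$. Then $P=Q\,(\mu-u)$, where $u\in\mathcal A$ and $Q\in\mathcal A[\mu]$ are defined by

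$$u\,y_j=\mu_jy_j,\qquad Q\,y_j=\frac{P\,y_j}{\mu-\mu_j}.$$

*Proof.* Both entries of $Py_j$ vanish at $\mu_j$, so the fraction is a polynomial. Now $Q(\mu-u)y_j=(\mu-\mu_j)Qy_j=Py_j$. Apply $(*)$. ∎

**Proof of Theorem 1.** Each $P(\mu_j)$ is singular, but it is not zero. In (a), this is because the two kernels are nonzero and meet trivially. In (b), $P(\mu_1)=0$ would make the minimal polynomial of $\mu_1$ over $\mathbb R$ divide all four real components of $P$.

Thus $\ker P(\mu_j)$ is a line $\mathbb Cy_j$, and the $y_j$ are test vectors. Lemma 2 gives the required factor and the formula for it.

If $\mu-u'$ is another such factor, a $\mu_j$-eigenvector of $u'$ lies in $\ker P(\mu_j)=\mathbb Cy_j$. Hence $u'y_j=\mu_jy_j$, and $u'=u$ by $(*)$. ∎

## 3. Complete factorization and skew parallelogram nets

The abstract of [HSS] states the result in this form: generic polynomials factorize, so systems with polynomial Lax representations come from skew parallelogram nets. This section proves that form, with the genericity made explicit. Corollary 3 and Proposition 4 are known; see [Sh, Corollary 3.11], [Od, Proposition 1] and [LSS].

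An invertible leading coefficient can be pulled out on the left, so let $P$ be monic of degree $n\ge1$. Monic polynomials are not zero divisors and may be cancelled.

**Corollary 3.** If $\det P$ has simple roots, then $P$ is a product of $n$ factors $\mu-u$.

*Proof.* If $P(z)=0$, then $z$ is a multiple root of $\det P$. So the kernels at the $2n$ roots are lines. They cannot all be the same line $\mathbb Cy$, since $Py$ has degree $n$ and would have $2n$ zeros. Theorem 1(a) therefore splits off a factor. The quotient is monic and its determinant has simple roots, so we can repeat. ∎

Divide the roots of $\det P$, counted with multiplicity, into pairs $\pi_1,\dots,\pi_n$. Call this pairing *admissible* if:

- $P(z)\neq0$ for all $z$, and each pair consists of two different numbers;
- for every ordering of the pairs, $P$ is a product of factors $\mu-u$ whose spectra are these pairs in that order.

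**Proposition 4.**

**(a)** Outside an algebraic hypersurface in the space $\mathbb C^{4n}$ of monic polynomials, $\det P$ has simple roots and every pairing is admissible.

**(b)** If $P\in\mathbb H[\mu]$ has no nonconstant real factor, the pairing into complex conjugates is admissible.

*Proof.* (a) Discard the hypersurface on which $\det P$ has a multiple root. Apply Theorem 1(a) repeatedly to the pairs in the desired order. The process can stop early only if

$$P=Q\,(\mu-u_{n-d})\cdots(\mu-u_1),\qquad Qy=(\mu-a)(\mu-b)f.$$

Here $Q$ is monic of some degree $d\ge2$, the vector $y$ is nonzero, and $f\in\mathbb C^2[\mu]$ has degree $d-2$ and leading coefficient $y$.

Normalize $y$ to $(1,t)$ or $(t,1)$, and put $y'=(0,1)$ or $(1,0)$ respectively. Then $P$ depends polynomially on $t,a,b$, the lower coefficients of $f$ and $Qy'$, and the $u_j$. The number of parameters is

$$3+2(d-2)+2d+4(n-d)=4n-1.$$

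These finitely many families therefore lie in a hypersurface.

(b) As shown in Section 2, $P(z)\ne0$ for all $z$. For real $z$, the matrix $P(z)$ is then a nonzero quaternion, so the real polynomial $\det P$ has no real root. Apply Theorem 1(b) repeatedly. The quotients still have no real factor, and the two eigenvalues of a quaternion are conjugate. ∎

A *skew parallelogram net* assigns a matrix $u^j$ to each lattice edge in direction $j$ so that, on each square,

$$(\mu-u^l_j)(\mu-u^j)=(\mu-u^j_l)(\mu-u^l).\tag{1}$$

Subscripts denote shifts. Comparing coefficients gives the two defining equations of [HSS]. Eliminating $u^l_j$ from them gives

$$(u^l-u^j)\,u^j=u^j_l\,(u^l-u^j).\tag{2}$$

The net is *evolvable* if $u^l-u^j$ is invertible whenever $l\ne j$.

**Proposition 5.** For an admissible pairing, each ordering gives exactly one factorization. These factorizations are the monotone paths through an $n$-dimensional cube that is a skew parallelogram net. If $\det P$ has simple roots, the cube is evolvable.

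*Proof.* We first show:

> (U) Suppose $P(z)\ne0$ for all $z$. Let $R,R'$ be monic right factors of $P$ with the same determinant. If $R$ is a product of factors $\mu-u$, each with two different eigenvalues, then $R=R'$.

This is clear in degree zero. Otherwise, let $\mu-u$ be the rightmost factor of $R$, with eigenpairs $(\mu_j,y_j)$. The nonzero kernel of $R'(\mu_j)$ lies in the line $\ker P(\mu_j)=\mathbb Cy_j$. By Lemma 2, $\mu-u$ is also a right factor of $R'$. Cancel it from $P,R,R'$ and induct.

For $S\subset\{1,\dots,n\}$, take a factorization in which the pairs indexed by $S$ stand rightmost. Let $P_S$ be the product of those factors. By (U), $P_S$ depends only on $S$. This proves uniqueness and defines edge matrices by

$$P_{S\cup\{j\}}=(\mu-u^j(S))\,P_S\qquad(j\notin S).$$

Computing $P_{S\cup\{j,l\}}$ in two ways gives (1).

By (2), $\ker(u^l-u^j)$ is invariant under $u^j$, and $u^l=u^j$ on it. If this kernel is nonzero, then $\pi_j$ and $\pi_l$ share a root. ∎

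In particular, a generic $P$ has exactly $(2n)!/2^n$ factorizations into monic linear factors. Propositions 4(b) and 5 together give the quaternionic cube of [HSS, Corollary 2.25].

**Corollary 6.** Let $L,M$ be monic polynomial Lax matrices on $\mathbb Z^2$, so that $M_1L=L_2M$. Suppose the roots of $\det L$ are arranged in an ordered list of pairs depending only on the first coordinate, and those of $\det M$ in a list depending only on the second. Suppose that on each square the combined pairing is admissible for $M_1L$. Then $L$ and $M$ are products of the matrices $\mu-u$ of a skew parallelogram net on a subdivision of $\mathbb Z^2$.

*Proof.* In the cube of $P=M_1L$, take the vertices consisting of the first $r$ pairs of $L$ and the first $s$ pairs of $M$, for all possible $r,s$. They form a rectangular grid. By (U), its corners carry $1,L,M,P$, so its sides are factorizations of $L,M,M_1,L_2$. The grids of adjacent squares agree along their common side, by (U) applied to the polynomial on that side. ∎

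## 4. Elastic rods

Identify $\operatorname{Im}\mathbb H$ with $\mathbb R^3$ so that $pq=-\langle p,q\rangle+p\times q$. The traceless complex matrices then form $\mathbb C^3$, and we extend both products complex bilinearly. Elements of the unit sphere $\mathbb S^2\subset\operatorname{Im}\mathbb H$ have eigenvalues $\pm i$.

We recall the definitions from [HSS, Section 3]. Let $\gamma:\mathbb Z\to\mathbb R^3$ have edges $u_k=\gamma_{k+1}-\gamma_k\in\mathbb S^2$. Assume that it is *regular*, meaning $u_{k-1}+u_k\neq0$. Put

$$F^T_k=\frac{u_{k-1}+u_k}{1+\langle u_{k-1},u_k\rangle},\qquad F^H_k=\frac{2\,u_{k-1}\times u_k}{1+\langle u_{k-1},u_k\rangle}.$$

The curve is an *elastic rod*, in the sense of [BS], if there are real $(\alpha,\beta)\ne(0,0)$ and $e,x\in\mathbb R^3$ with

$$2\alpha F^T_k+\beta F^H_k=e\times\gamma_k+x\qquad\text{for all }k.\tag{3}$$

A *Bäcklund transformation* from edges $w_k\in\mathbb S^2$ to edges $\tilde w_k$ is a sequence $v_k\in\mathbb H\setminus\mathbb S^2$ with

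$$(\mu-v_{k+1})(\mu-w_k)=(\mu-\tilde w_k)(\mu-v_k).\tag{4}$$

By (2), $\tilde w_k$ is conjugate to $w_k$ by the nonzero quaternion $v_k-w_k$. So it again lies in $\mathbb S^2$.

The curve is *$n$-invariant* if two conditions hold. First, $n$ successive transformations $v^1,\dots,v^n$ take $u_k$ to $E^{-1}u_kE$ for a fixed nonzero quaternion $E$. Second, the polynomials

$$P_k=E(\mu-v^n_k)\cdots(\mu-v^1_k)\tag{5}$$

have nonscalar values $P_k(i)$. This is the nondegeneracy condition of [HSS]. Their matrix $M(k)$ represents $(-1)^nP_k(-i)$, which is scalar exactly when $P_k(i)$ is.

**Theorem 7** ([HSS, Theorem 3.9]). A regular curve with unit edges is 2-invariant if and only if it is an elastic rod.

The forward implication is due to Hoffmann [Ho]. The polynomials (5) and their evolution equation come from [HSS]; the method is developed further in [HSSz] and in the thesis [St]. My comparison of proofs is with [HSS], and I have not compared this section with the thesis. Transporting an eigenvector, as in the next proof, is the standard idea of Darboux dressing.

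**Lemma 8.** For $n\ge1$, the curve is $n$-invariant if and only if there are $X_k\in(\operatorname{Im}\mathbb H)[\mu]$ of degree at most $n$ with $X_k(i)\neq0$ and

$$X_{k+1}(\mu-u_k)=(\mu-u_k)X_k.\tag{6}$$

*Proof.* If the curve is $n$-invariant, repeated use of (4) shows that the polynomials (5) satisfy (6). Their trace is therefore independent of $k$, so their traceless parts $X_k$ also satisfy (6). Nondegeneracy says that $X_k(i)\ne0$.

Conversely, put $P_k=X_k+\mu^n+r$, with $r\in\mathbb R$ chosen so that $\det P_0(i)\ne0$. This excludes at most two values of $r$. Each $P_k$ has degree $n$, and with $w_k=u_k$ we have

$$P_{k+1}(\mu-w_k)=(\mu-u_k)P_k.\tag{7}$$

We show how to lower the degree in (7). Choose a root $z$ of $\det P_0$ and a nonzero $y_0\in\ker P_0(z)$. Since $\det P_0$ is a real polynomial, $z\ne\pm i$. Thus $z-w_k$ and $z-u_k$ are invertible.

Define nonzero vectors $y_k$ for all $k\in\mathbb Z$, and then quaternions $v_k$ using $(*)$, by

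$$y_{k+1}=(z-w_k)y_k,\qquad v_ky_k=zy_k.$$

Since $z\neq\pm i$, we have $v_k\notin\mathbb S^2$. By (7), $P_k(z)y_k=0$ for all $k$. By construction, $(z-v_{k+1})(z-w_k)y_k=0$. Two applications of Lemma 2 give

$$P_k=Q_k(\mu-v_k),\qquad(\mu-v_{k+1})(\mu-w_k)=(\mu-\tilde w_k)(\mu-v_k).$$

So $v$ is a Bäcklund transformation. Cancelling $\mu-v_k$ shows that (7) holds for $Q$ and $\tilde w$, and $\det Q_0(i)\ne0$.

After $n$ steps the polynomials are nonzero constants. Equation (7) then says that they all equal one quaternion $E$, and that the final edges are $E^{-1}u_kE$. The original $P_k$ has the form (5), and the traceless part of $P_k(i)$ is $X_k(i)\ne0$. ∎

**Proof of Theorem 7.** We solve the linear equation (6) for $n=2$. Its vector part is

$$\mu(X_{k+1}-X_k)=(X_{k+1}+X_k)\times u_k,$$

and this implies its scalar part, $\langle X_{k+1}-X_k,u_k\rangle=0$.

Write $X_k=(\mu^2+1)\varepsilon_k+\mu b_k+a_k$ with real vectors, and put $Z_k=X_k(i)=a_k+ib_k$. The coefficient of $\mu^3$ says that $\varepsilon_k=\varepsilon$ is constant. Two real polynomials of degree at most two are equal exactly when their $\mu^2$ coefficients and their values at $i$ agree. So the remaining conditions are

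$$b_{k+1}-b_k=2\varepsilon\times u_k,\tag{8}$$

$$iZ_{k+1}-Z_{k+1}\times u_k=iZ_k+Z_k\times u_k.\tag{9}$$

*Claim. The solutions of (9) are exactly $Z_k=cW_k$, where $c\in\mathbb C$ and $W_k=F^T_k+\frac i2F^H_k$.*

Write $p=u_{k-1}$, $q=u_k$, $T=F^T_k$ and $N=\frac12F^H_k$. Then

$$T\times q=N=-T\times p,\qquad N\times q=q-T,\qquad N\times p=T-p.$$

Hence $iW_k+W_k\times q=iq$ and $iW_k-W_k\times p=ip$. So $W$ solves (9), with both sides equal to $iu_k$.

Now let $Z$ be any solution. The operator $\xi\mapsto\xi\times u_k$ on $\mathbb C^3$ has eigenvalues $0,i,-i$ and kernel $\mathbb Cu_k$. The left side of (9) has no component in the $i$-eigenspace, and the right side has none in the $(-i)$-eigenspace. Both sides therefore equal $ic_ku_k$ for some $c_k\in\mathbb C$. At the vertex $k$ this gives

$$iZ_k+Z_k\times q=ic_kq,\qquad iZ_k-Z_k\times p=ic_{k-1}p.$$

Subtracting and taking the inner product with $p+q$ gives $(c_k-c_{k-1})(1+\langle p,q\rangle)=0$. By regularity, $c_k=c$ is constant.

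The difference $Z_k-cW_k$ satisfies the same two equations with zero right sides. It is therefore parallel to $p+q$ and orthogonal to $q$. Since $\langle p+q,q\rangle\ne0$, it is zero. This proves the claim.

Write $c=\beta+i\alpha$. Then

$$2b_k=2\alpha F^T_k+\beta F^H_k,$$

and $Z_k\ne0$, for one $k$ or equivalently for all $k$, exactly when $(\alpha,\beta)\ne(0,0)$. Finally, (8) says that $2b_k-4\varepsilon\times\gamma_k$ is constant, which is (3) with $e=4\varepsilon$. Thus the polynomials of Lemma 8 exist exactly when $\gamma$ is an elastic rod. ∎
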